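\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsthm,mathtools,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ua}{\underline a}
\newcommand{\ub}{\underline b}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ct}{ct}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
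\newtheorem{algorithm}[thm]{Algorithm}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{Web bases for the Lie superalgebras $\mathfrak{gl}(m|n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Enugandla recently found web bases for morphisms between tensor products of exterior powers of the defining representation of $\gl(1|1)$. We construct explicit planar web bases for every $\gl(m|n)$ and its quantum group, allowing exterior powers and their duals in any order. The bases come with a reduction algorithm, and they have a clasped version for all polynomial representations. We also prove that for $m,n\ge1$, once duals are allowed, no basis can be defined by forbidding local configurations of bounded size.
\end{abstract}

\maketitle

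\section{Introduction}

\subsection{Webs for classical Lie algebras}
A \emph{web} is a planar graph that encodes an invariant tensor, and a \emph{web basis} is a set of webs whose invariants form a basis. In rank two, Kuperberg \cite{Ku} obtained web bases by excluding a short list of faces. Cautis, Kamnitzer and Morrison \cite{CKM} determined the relations among $\fsl_n$ webs. Bases for all $n$ were built by Westbury \cite{We}, Fontaine \cite{Fo} and Elias \cite{El}, and a rotation invariant basis for $\fsl_4$ appears in \cite{GPPSS}.

\subsection{Webs for \texorpdfstring{$\gl(m|n)$}{gl(m|n)}}
Let $V$ be the defining representation of $\gl(m|n)$ or $U_q(\gl(m|n))$. Queffelec--Sartori \cite{QS} and Tubbenhauer--Vaz--Wedrich \cite{TVW} presented the category generated by the exterior powers of $V$ in terms of webs. For $\gl(1|1)$ at $q=1$, Enugandla \cite{En} proved that the upward webs without bigons, squares or zippers form a basis, and gave a reduction algorithm and a clasped version. His basis webs are forests. This cannot persist when $mn\geq2$, since $\End(\bigwedge^2V\otimes\bigwedge^2V)$ then has dimension three and there are only two upward forests with this boundary. In a different calculus, Garoufalidis and Yu \cite{GY} have found bases for $\fsl(2|1)$ webs colored by four-dimensional typical modules.

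Tangle invariants and skein theory also require the duals of the exterior powers. For $m,n\ge1$ these are new objects, and the category they generate together with $V$ is not semisimple. Our goal is a web basis for this whole category.

\subsection{Main results}
A \emph{type} is a tuple $\ua=(a_1,\dots,a_r)$ of nonzero integers. Let $V^{\ua}$ be the tensor product whose $t$-th factor is $\bigwedge^{a_t}V$ if $a_t>0$ and $(\bigwedge^{-a_t}V)^*$ if $a_t<0$. Let $\Inv(\ua)$ be its space of invariants. By duality, every morphism space between such tensor products has this form. All results hold both for $\gl(m|n)$ over $\C$ and for $U_q(\gl(m|n))$ over $\C(q)$.

A \emph{closed tableau} $T$ of type $\ua$ is a walk on pairs of partitions from $\emptyset$ to $\emptyset$, whose $t$-th step changes $|a_t|$ boxes. Writing its column lengths on a grid produces a planar web $W_T$, which does not depend on $m$ or $n$. We also attach to $T$ a nonnegative integer, its \emph{depth}, which depends only on $m-n$.

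\begin{thm}\label{thm:A}
For all $m,n$ and every type $\ua$, the webs $W_T$, where $T$ runs over the closed tableaux of type $\ua$ and depth at most $\min(m,n)$, give a basis of $\Inv(\ua)$.
\end{thm}

For upward webs, the condition on $T$ says that the middle cut of $W_T$ meets at most $n$ edges of multiplicity greater than $m$. In general it cannot be checked one step of $T$ at a time (Example~\ref{ex:nonlocal}). Algorithm~\ref{alg} expands an arbitrary web in the basis by cancelling leading terms. The basis can also be adapted to clasps.

\begin{thm}\label{thm:B}
Let $L_1,\dots,L_k$ and $L'_1,\dots,L'_l$ be irreducible polynomial representations, each realized by a clasp in a tensor product of exterior powers. The unclasped morphism space has an explicit web basis in which each web is either killed by the clasps or non-convex. The non-convex webs give a basis of $\Hom(L_1\otimes\dots\otimes L_k,L'_1\otimes\dots\otimes L'_l)$.
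\end{thm}

One would like to replace the depth condition by a list of forbidden configurations, as in \cite{Ku,En}. With duals this is impossible, already for $\gl(1|1)$.

\begin{thm}\label{thm:C}
Let $m,n\geq1$, and let $\cF$ be any set of webs whose interior faces have a bounded number of sides. Then, for some type $\ua$, the webs containing no member of $\cF$ do not give a basis of $\Inv(\ua)$.
\end{thm}

We do not settle whether the \emph{upward} webs for general $\gl(m|n)$ admit a basis defined by finitely many forbidden shapes. For $\gl(1|1)$ our upward basis differs from that of \cite{En}, and the relations used by our algorithm are not local in general.

Several ingredients come from earlier work. The webs $W_T$ and their leading terms are variants of the constructions in \cite{KK,We,Fo,El}. Triangularity for Jucys--Murphy elements goes back to Murphy \cite{Mu}; see \cite{BEG} for Murphy bases in classical invariant theory. The upward case of Theorem~\ref{thm:A} is close to Murphy's basis theorem combined with semisimplicity. The weight diagrams and arc counting behind the depth are due to Cox--De Visscher \cite{CD} and Brundan--Stroppel \cite{BS}; see also Comes--Wilson \cite{CW}. At $q=1$, the algebra $\End(V^{\otimes r}\otimes V^{*\otimes s})$ is identified in \cite{BS}, non-canonically, with an algebra of arc diagrams. We show that counting arcs selects a basis of webs, for arbitrary exterior powers and in the quantum case, and our proof does not use that identification.

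\subsection{Outline}
Section~\ref{sec:prelim} fixes the skein category and the tableaux. Section~\ref{sec:flows} defines $W_T$ and finds its leading term using flows. Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C} are proved in Sections~\ref{sec:basis}, \ref{sec:clasp} and~\ref{sec:local}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Fix $m,n\ge0$, not both zero, and put $d=m-n$. The ground field $\Bbbk$ is either $\C(q)$, or $\C$ with $q=1$. We pass between the two through the local ring $\cO=\C[q]_{(q-1)}$. Put $z=q-q^{-1}$.

The box $(i,j)$ of a partition $\la$ has \emph{content} $j-i$, and $\ct(\la)$ is the sum of all contents. We call $\la$ an \emph{$(m|n)$-hook} if $\la_{m+1}\le n$. For $\omega\in\Z^\ell$ put $\omega[y]=\omega_1+\dots+\omega_y$. We write $\omega\le\omega'$ if $\omega[y]\le\omega'[y]$ for all $y$, with equality for $y=\ell$.

A type is \emph{sorted} if its positive entries precede its negative entries. We write $\ua^*=(-a_r,\dots,-a_1)$.

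\subsection{The skein category}
Let $\cS$ be the linear category of framed oriented tangles, modulo three relations: the positive crossing $\sigma$ satisfies $\sigma-\sigma^{-1}=z$, a positive curl equals $q^d$, and a circle equals the quantum integer $[d]$. We adjoin direct sums and summands. This is a ribbon category, with twist $\theta$. We use two known facts.

\begin{itemize}
\item[(F1)] The category is defined over $\cO$, where its morphism spaces are free. The algebra $\End(\uparrow^k)$ is the Hecke algebra $H_k$, and $\Hom(\uparrow^k,\uparrow^l)=0$ for $k\ne l$. See \cite{DDS} and \cite[Section 2]{QS}.
\item[(F2)] There is a ribbon functor $\alpha$ from $\cS$ to representations with $\alpha(\uparrow)=V$ \cite{QS}. One has $\Hom(V^{\otimes k},V^{\otimes l})=0$ for $k\neq l$. The map $H_k\to\End(V^{\otimes k})$ is onto, and its kernel is the sum of the blocks of the partitions that are not $(m|n)$-hooks. See \cite{BR} for $q=1$ and \cite{Mi,Mo} for generic $q$.
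\end{itemize}

By (F1) and the representation theory of $H_k$, the objects generated by $\uparrow$ form a semisimple category. Its simple objects $S_\la$ multiply by the Littlewood--Richardson rule, and $\theta$ acts on $S_\la$ by $q^{d|\la|+2\ct(\la)}$. The nonzero $\alpha(S_\la)$ are the irreducible polynomial representations.

For $a>0$ let $\Lambda^a=S_{(1^a)}$ and $\Lambda^{-a}=(\Lambda^a)^*$. Put $\Lambda^{\ua}=\Lambda^{a_1}\otimes\dots\otimes\Lambda^{a_r}$, so that $\alpha(\Lambda^{\ua})=V^{\ua}$, and define
\[
M(\ua)=\Hom_\cS(\mathbf 1,\Lambda^{\ua}),\qquad K(\ua)=\ker\big(\alpha\colon M(\ua)\to\Inv(\ua)\big).
\]
The braiding permutes the entries of $\ua$, and duality identifies $M(\ua\,\ub^*)$ with $\Hom(\Lambda^{\ub},\Lambda^{\ua})$. Hence (F2) shows that $\alpha\colon M(\ua)\to\Inv(\ua)$ is onto.

\subsection{Webs}
A \emph{web} is an oriented trivalent graph embedded in a disc, taken up to isotopy, whose edges have positive multiplicities that are conserved at each vertex. Thus every vertex is a \emph{merge} or a \emph{split}. We draw the boundary points on a line above the web. The web has type $\ua$ if its $t$-th boundary edge has multiplicity $|a_t|$ and points up exactly when $a_t>0$.

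We read a split as the inclusion $\Lambda^{a+b}\to\Lambda^a\otimes\Lambda^b$ and a merge as the projection in the other direction. Other normalizations only rescale webs. A web $W$ of type $\ua$ is then an element of $M(\ua)$, and its invariant is $[W]=\alpha(W)$.

\subsection{Tableaux and dimensions}
A \emph{bipartition} is a pair of partitions $\la=(\la^+;\la^-)$. For $a>0$, a \emph{step of size $a$} from $\la$ to $\mu$ adds a vertical strip to $\la^+$ and removes a vertical strip from $\la^-$, with $a$ boxes in all. A step of size $-a$ is the reverse of such a step.

A \emph{tableau} of type $\ua$ is a sequence $T=(\emptyset=\la^0,\la^1,\dots,\la^r)$ whose $t$-th step has size $a_t$; compare \cite{St}. It is \emph{closed} if $\la^r=\emptyset$. In a closed tableau of sorted type the second partition is always empty. We call the partition reached after the positive steps its \emph{peak}.

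Let $h_a$ be the linear operator that sends a bipartition to the sum of those reached from it by a step of size $a$. Identify $\la$ with the dominant weight
\[
\wt(\la)=(\la^+_1,\la^+_2,\dots,0,\dots,0,\dots,-\la^-_2,-\la^-_1)\in\Z^\ell,\qquad \ell\gg0 .
\]
By Pieri's rule, $h_a$ records tensoring with an exterior power of $\C^\ell$ or its dual. In particular, the operators $h_a$ commute.

\begin{lemma}\label{lem:dim}
The number of closed tableaux of type $\ua$ is $\dim M(\ua)$. If $\ua$ is sorted, the number of those whose peak is an $(m|n)$-hook is $\dim\Inv(\ua)$.
\end{lemma}

\begin{proof}
Let $\ua=\ub'\,\ub^*$ be sorted, with $\ub$ and $\ub'$ positive. By Pieri's rule, the number of closed tableaux with peak $\la$ is the product of the multiplicities of $S_\la$ in $\Lambda^{\ub}$ and in $\Lambda^{\ub'}$. Now (F1) and (F2) give both claims. Permuting $\ua$ changes neither $\dim M(\ua)$ nor, since the $h_a$ commute, the number of closed tableaux.
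\end{proof}

\section{Flows and grid webs}\label{sec:flows}

\subsection{Flows and monomial expansions}
We find leading terms in an auxiliary representation of $\cS$. Fix $N\ge|d|+\sum_t|a_t|$ and put $\ell=4N-d$. We refer to $1,\dots,\ell$ as \emph{colors}. The first $N$ and the last $N$ colors are \emph{even} and have $s_i=1$. The others are \emph{odd} and have $s_i=-1$. Put $P_i=s_1+\dots+s_i$, so that $P_\ell=d$. On a vector space $E$ with basis $u_1,\dots,u_\ell$, let $\kappa$ be the diagonal operator with entries $\kappa_i=s_iq^{d-P_{i-1}-P_i}$, and let
\[
\sigma(u_i\otimes u_j)=\begin{cases}
s_iq^{s_i}\,u_i\otimes u_i& i=j,\\
u_j\otimes u_i& i<j,\\
u_j\otimes u_i+z\,u_i\otimes u_j& i>j.
\end{cases}
\]

\begin{lemma}
There is a monoidal functor $\Phi$ from $\cS$ to vector spaces with $\Phi(\uparrow)=E$ and $\Phi(\downarrow)=E^*$ that sends the positive crossing to $\sigma$. Cups and caps go to the standard ones, twisted by $\kappa^{\pm1}$ for one of the two orientations.
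\end{lemma}

\begin{proof}
This is the usual tangle functor of a general linear superalgebra, for a nonstandard ordering of the basis. The operator $\sigma$ is the standard solution of the braid relation. It satisfies $\sigma-\sigma^{-1}=z$ and commutes with $\kappa\otimes\kappa$. Let $X^\pm_{ij}$ be the diagonal entry of $\sigma^{\pm1}$ at $u_i\otimes u_j$. The entries that can be nonzero are $X^\pm_{ii}=s_iq^{\pm s_i}$, $X^+_{ij}=z$ for $i>j$, and $X^-_{ij}=-z$ for $i<j$. By Turaev's presentation of the tangle category \cite[Chapter XII]{Ka}, it remains to check the curls, the second Reidemeister move for opposite strands, and the circle. These amount to
\[
\sum_jX^\pm_{ij}\kappa_j=q^{\pm d},\qquad
\sum_jX^+_{ij}X^-_{kj}\kappa_j=\delta_{ik}\kappa_i,\qquad
\sum_j\kappa_j=[d].
\]
We have $X^+_{jj}\kappa_j=q^{d-2P_{j-1}}$ and $X^-_{jj}\kappa_j=q^{d-2P_j}$, and $z\kappa_j$ is the difference of these two. So each sum telescopes to the stated value over $\C(q)$, and the identities specialize to $q=1$.
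\end{proof}

Give $u_i$ the weight $\e_i\in\Z^\ell$ and its dual vector the weight $-\e_i$. All morphisms of $\cS$ preserve weight. Each weight space of $E^{\otimes a}$ is induced from a character of a parabolic subalgebra of $H_a$. It follows that $\Phi(\Lambda^a)$ has a basis of weight vectors $u_J$, one for each multiset $J$ of $a$ colors in which no even color repeats.

If $J$ and $J'$ are disjoint \emph{sets}, then the merge and the split have nonzero matrix coefficients between $u_J\otimes u_{J'}$ and $u_{J\sqcup J'}$. Indeed, the corresponding weight space of $E^{\otimes|J\sqcup J'|}$ is the regular representation, and the antisymmetrizer has a nonzero coefficient on each standard basis element.

A \emph{flow} on a web assigns such a multiset to each edge, conserving colors at the vertices. The coefficient of a monomial in $\Phi(W)$ is the sum, over the flows with that boundary, of a product of local coefficients. A flow consisting of sets contributes a nonzero term.

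A monomial in $\Phi(\Lambda^{\ua})$ is determined by its \emph{path} $(\omega^1,\dots,\omega^r)$, where $\omega^t$ is the total weight of the first $t$ factors. We order paths componentwise, and we view a tableau as the path $(\wt\la^1,\dots,\wt\la^r)$.

\begin{definition}
An element $f\in M(\ua)$ has \emph{leading tableau} $T$ if $T$ occurs in $\Phi(f)$ and every path that occurs is $\le T$.
\end{definition}

\subsection{Grid webs}
Let $T$ be a closed tableau, and choose $p$ so that no partition in $T$ has more than $p$ columns. Let $\col(\la)\in\Z^{2p}$ list the column lengths of $\la^+$ and then the negatives of the column lengths of $\la^-$. Each list starts with the first column and is padded by zeros to length $p$. When $\col(\la)$ is used as a type, we omit the zeros.

\begin{definition}
Take the grid points $(t,j)$ with $1\le t\le r$ and $1\le j\le2p$, and the boundary points $(t,2p+1)$. Draw edges
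\begin{align*}
(t+1,j)&\to(t,j) &&\text{of multiplicity }\col_j(\la^t),\\
(t,j)&\to(t,j+1) &&\text{of multiplicity }\textstyle\sum_{i\le j}\big(\col_i(\la^t)-\col_i(\la^{t-1})\big).
\end{align*}
Edges of negative multiplicity are reversed. Multiplicity is conserved at each grid point, and the two incoming edges there are adjacent. Replace the grid point by a merge followed by a split, as in Figure~\ref{fig:grid}, and erase the edges of multiplicity zero. The result is the \emph{grid web} $W_T$, which has type $\ua$.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,scale=0.9]
\draw[->] (1,0)--(-1,0); \draw[->] (0,-1)--(0,1); \fill (0,0) circle (1.5pt);
\node at (2.2,0) {$\leadsto$};
\begin{scope}[xshift=4.4cm]
\draw (1,0)--(0.25,-0.25)--(0,-1);
\draw[very thick] (0.25,-0.25)--(-0.25,0.25);
\draw[->] (-0.25,0.25)--(-1,0); \draw[->] (-0.25,0.25)--(0,1);
\end{scope}
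\end{tikzpicture}
\caption{Resolving a grid point. The other orientations are rotations of this one.}
\label{fig:grid}
\end{figure}

For example, in type $(1,1,-1,-1)$ the peak $(2)$ gives two nested arcs, and the peak $(1,1)$ gives a merge followed by a split. In any sorted type, bending the negative ends of $W_T$ to the bottom gives an upward web.

The \emph{$t$-th cut} is the vertical line between the boundary points $t$ and $t+1$. It factors the grid web as
\begin{equation}\label{eq:cut}
W_T=(g_t\otimes1)\circ g'_t,\qquad g_t\colon\Lambda^{\col(\la^t)}\to\Lambda^{(a_1,\dots,a_t)}.
\end{equation}
For $0<a\le N$, the unique maximal weight of $\Phi(\Lambda^a)$ comes from the first $a$ colors, and that of $\Phi(\Lambda^{-a})$ from the last $a$ colors. Hence all weights of $\Phi(\Lambda^{\col(\la)})$ are $\le\wt(\la)$, and exactly one monomial has weight $\wt(\la)$. We call it the \emph{top monomial}.

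\begin{proposition}\label{prop:lead}
The web $W_T$ has leading tableau $T$. The grid webs of type $\ua$ form a basis of $M(\ua)$. If $\Phi(f)$ involves only paths $<T$, then $f$ is a combination of the $W_{T'}$ with $T'<T$.
\end{proposition}

\begin{proof}
By \eqref{eq:cut}, every path in $\Phi(W_T)$ is $\le T$, and a flow with boundary $T$ carries the top monomial on every cut. This fixes the flow on the horizontal edges, and conservation fixes the rest.

We check that this flow exists and consists of sets. Give row $i$ of $\la^+$ the color $i$, and row $i$ of $\la^-$ the color $\ell+1-i$. Each horizontal edge carries the colors of the boxes in its column. The edge above $(t,j)$ carries the colors of the boxes changed at step $t$ in the columns numbered $1,\dots,j$ in $\col$. These colors are distinct, because the boxes form vertical strips. The edge inserted at $(t,j)$ carries the colors of the edge above it and those of the shorter of the two columns beside it. These two sets are disjoint, because a box changed in the same or an earlier column of that partition lies below the shorter column.

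So $W_T$ has leading tableau $T$. The grid webs are therefore independent, and they form a basis by Lemma~\ref{lem:dim}. Finally, if $f=\sum x_{T'}W_{T'}$, then each maximal $T'$ with $x_{T'}\ne0$ occurs in $\Phi(f)$. This gives the last claim.
\end{proof}

Thus $f$ has leading tableau $T$ exactly when it is a nonzero multiple of $W_T$ plus lower grid webs. This condition does not depend on $N$.

\section{The reduced web basis}\label{sec:basis}

\subsection{Depth and reduced webs}
A box $(i,j)$ has \emph{residue} $j-i$ if it lies in $\la^+$, and $i-j-d$ if it lies in $\la^-$. The \emph{residue sequence} $\bc(T)$ of a tableau lists, for each step, the multiset of residues of the boxes that it changes. As in \cite{CD,BS}, put
\[
A(\la)=\{\la^+_i-i+1: i\ge1\},\qquad B(\la)=\{i-\la^-_i-d: i\ge1\}.
\]
Changing a box of residue $c$ moves one element of $A$ or of $B$. It moves from $c$ to $c+1$ in a positive step, and from $c+1$ to $c$ in a negative step. The \emph{occupancy} of an integer is the number of the two sets that contain it.

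\begin{definition}
List the residues of $T$ step by step, in weakly decreasing order within positive steps and in weakly increasing order within negative steps. Start with a vertical strand at each integer of occupancy $1$ for $\emptyset$, and stack one layer on top for each residue. The layer moves one unit of occupancy from a source to an adjacent target. According to the occupancies of the source and target before the move, we draw:
\begin{itemize}
\item for $(1,0)$ or $(2,1)$, a strand passing from one of the two integers to the other;
\item for $(1,1)$, a cap joining the two strands;
\item for $(2,0)$, a cup creating two strands.
\end{itemize}
The result is the \emph{arc diagram} of $T$. The \emph{depth} of $T$ is the number of its arcs with both ends on the top line. A closed tableau $T$, and its web $W_T$, are \emph{reduced} if the depth is at most $\min(m,n)$.
\end{definition}

The arc diagram depends only on the type and on $\bc(T)$.

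\begin{example}\label{ex:nonlocal}
For $\gl(1|1)$ and the type $(1,-1)^4$, consider
\[
\emptyset,\ (1;\emptyset),\ (1;1),\ (2;1),\ (1;1),\ (1^2;1),\ (1;1),\ (1;\emptyset),\ \emptyset .
\]
The residues are $0,0,1,1,-1,-1,0,0$. The arc diagram is the Temperley--Lieb product $U_0U_1U_{-1}U_0$, where $U_c$ is a cap and a cup at $c,c+1$. It has depth $2$, so the tableau is not reduced. Replacing $(1^2;1)$ by $(2;1)$, or $(2;1)$ by $(1^2;1)$, gives depth $1$. So every step of this tableau occurs in the same position in a reduced tableau.
\end{example}

We prove the following stronger form of Theorem~\ref{thm:A}.

\begin{thm}\label{thm:basis}
For each reduced tableau $T$ of type $\ua$, let $f_T\in M(\ua)$ have leading tableau $T$; for instance, $f_T=W_T$. Then the $\alpha(f_T)$ form a basis of $\Inv(\ua)$.
\end{thm}

In Section~\ref{sec:jm} we construct idempotents $e_\bc\in\End(\Lambda^{\ua})$ as polynomials in certain tangles. The elements $R_T=e_{\bc(T)}W_T$, for $T$ not reduced, will be shown to form a basis of $K(\ua)$, with $R_T$ equal to $W_T$ plus lower grid webs. These relations give the following algorithm.

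\begin{algorithm}[Reduction algorithm]\label{alg}
Let $f$ be a linear combination of webs of type $\ua$. While $f\neq0$ in $M(\ua)$, repeat the following steps.
\begin{enumerate}
\item Expand $\Phi(f)$ using flows and choose a maximal path. It is a closed tableau $T$. Let $x$ be the ratio of its coefficients in $\Phi(f)$ and $\Phi(W_T)$.
\item If $T$ is reduced, record $x[W_T]$ and replace $f$ by $f-xW_T$.
\item Otherwise, replace $f$ by $f-xR_T$.
\end{enumerate}
The recorded terms sum to the invariant of the input.
\end{algorithm}

Each pass removes $W_T$ from the grid web expansion of $f$ and changes only lower terms. So the algorithm terminates.

\subsection{Combinatorics of reduced webs}
Label an integer $\wedge$ if it lies only in $A(\la)$, $\vee$ if it lies only in $B(\la)$, $\times$ if it lies in both, and $\circ$ if it lies in neither. This labeling determines $\la$.

A \emph{cup diagram} $D$ is obtained from such a labeling by joining finitely many disjoint pairs of opposite labels $\wedge,\vee$ by noncrossing arcs and erasing those labels. We require that no remaining $\wedge$ or $\vee$ lies between the ends of an arc, and that every remaining $\wedge$ is to the left of every remaining $\vee$. Let $v_D$ be the sum of the bipartitions obtained by giving opposite labels to the ends of each arc.

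The unique term of $v_D$ with the most boxes is the one in which every arc reads $\vee\wedge$. This term determines $D$, by matching $\vee$ and $\wedge$ as parentheses. Hence the $v_D$ are linearly independent.

The labeling of $\emptyset$ consists of $\wedge$'s, then $|d|$ symbols $\times$ or $\circ$, then $\vee$'s. So $\emptyset$ occurs in $v_D$ exactly when $D$ is the diagram $D_k$ that joins the innermost $k$ pairs by nested arcs, for some $k\geq0$. Reversing the labels on the $i$-th arc adds $2i-1+|d|$ boxes to each partition. Therefore
\begin{equation}\label{eq:size}
|\la^+|=|\la^-|\le k(k+|d|)\qquad\text{for all $\la$ occurring in }v_{D_k}.
\end{equation}

\begin{lemma}\label{lem:arc}
Let $\bc$ be the residue sequence of a tableau of type $\ua$. Then
\[
\sum_{T:\ \bc(T)=\bc}\la^r(T)=\gamma_\bc\,v_{D(\bc)},
\]
where $\gamma_\bc>0$ and $D(\bc)$ is a cup diagram whose number of arcs is the depth.
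\end{lemma}

\begin{proof}
Consider the walks from $\emptyset$ that change one box at a time, with the residues in the order used for the arc diagram. Boxes added to a partition with decreasing contents, or removed with increasing contents, form a vertical strip. Conversely, each vertical strip can be added or removed in this way. So these walks are the refinements of the tableaux with residue sequence $\bc$. Each tableau has $2^\delta$ refinements, where $\delta$ counts the residues that occur twice within a step.

In a single layer, a passing strand keeps its label, a cap requires opposite labels, and a cup creates either pair of opposite labels. So the walks are the orientations of the arc diagram that agree with $\emptyset$ on the bottom line. Components that meet the bottom line have a forced orientation. Circles, and arcs with both ends on top, can be oriented freely. By planarity the top line carries a cup diagram $D(\bc)$, and the endpoints of the walks sum to $2^{\#\text{circles}}\,v_{D(\bc)}$.
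\end{proof}

\begin{proposition}\label{prop:count}
A closed tableau of sorted type is reduced if and only if its peak is an $(m|n)$-hook. For every type $\ua$, the number of reduced tableaux is $\dim\Inv(\ua)$.
\end{proposition}

\begin{proof}
In a sorted type, $B=\{c\geq1-d\}$ never moves. So each box of content $-d$ gives a cap when it is added and a cup when it is removed, and all other boxes give passing strands. All caps lie below all cups. Hence the depth is the number of boxes of the peak on the diagonal of content $n-m$. The box $(m+1,n+1)$ is the $(\min(m,n)+1)$-st on that diagonal, which proves the first claim.

For any type, Lemma~\ref{lem:arc} gives $h_{a_r}\cdots h_{a_1}\emptyset=\sum_\bc\gamma_\bc v_{D(\bc)}$. The sequence $\bc$ belongs to a closed tableau exactly when $D(\bc)=D_k$ for some $k$. In that case it belongs to $\gamma_\bc$ closed tableaux, all of depth $k$. So the number of closed tableaux of depth $k$ is the coefficient of $v_{D_k}$ in the expansion of $h_{a_r}\cdots h_{a_1}\emptyset$ in the $v_D$. Since the $h_a$ commute, this number is unchanged by sorting $\ua$. Now apply Lemma~\ref{lem:dim}.
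\end{proof}

\subsection{Jucys--Murphy elements}\label{sec:jm}
On a word in $\uparrow$ and $\downarrow$, let $\theta_t$ be the twist of the first $t$ strands. Put
\[
Y_t=\frac{\theta_t\theta_{t-1}^{-1}-1}{q-1}.
\]
The twist is trivial at $q=1$, so $Y_t$ is defined over $\cO$ and hence over both ground fields. The $Y_t$ commute with each other. On a block of consecutive parallel strands, the crossings and the elements $\theta_t\theta_{t-1}^{-1}$ satisfy the relations of the affine Hecke algebra. Thus symmetric polynomials in the $Y_t$ of a block commute with its crossings. This holds over $\C(q)$, so also over $\cO$ and at $q=1$.

View $\Lambda^{\ua}$ as a summand of a word with blocks of $|a_1|,\dots,|a_r|$ strands. Let $\cZ$ be the algebra of polynomials, with one variable for each strand, that are symmetric in each block. Substituting the $Y_t$ makes $\cZ$ act on $\Lambda^{\ua}$.

A residue sequence $\bc$ defines a character $\chi_\bc$ of $\cZ$, by evaluating the variables of the $t$-th block at
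\begin{equation}\label{eq:eigen}
\frac{q^{\pm(d+2c)}-1}{q-1}.
\end{equation}
Here $c$ runs over the residues of step $t$, and the sign is that of $a_t$. At $q=1$ the value is $\pm(d+2c)$. In both cases, different residue sequences give different characters.

\begin{lemma}\label{lem:jm}
Let $T$ be a closed tableau of type $\ua\,\ub$ whose first $r$ steps have residue sequence $\bc$. For $\zeta\in\cZ$, the element $(\zeta\otimes1)W_T-\chi_\bc(\zeta)W_T$ is a combination of the $W_{T'}$ with $T'<T$.
\end{lemma}

\begin{proof}
We first show that $\theta$ acts on the top monomial of $\Phi(\Lambda^{\col(\la)})$ by
\[
\theta_\la=q^{d(|\la^+|+|\la^-|)+2\ct(\la^+)+2\ct(\la^-)}.
\]
Write $\Lambda^{\col(\la)}=X^+\otimes X^-$, separating the two orientations. The twist is $\theta\otimes\theta$ composed with the double braiding of $X^+$ and $X^-$. By the skein relation, this double braiding differs from the identity by maps that factor through words of length $|\la^+|+|\la^-|-2$. The weight $\wt(\la)$ does not occur in such words, so these maps kill the top monomial. Next, $X^+$ is the sum of $S_{\la^+}$ and of objects $S_\mu$ with $\mu<\la^+$. Each $S_\mu$ is a summand of $\Lambda^{\col(\mu;\emptyset)}$, so its weights are at most $\mu$. Hence the top monomial of $X^+$ lies in $\Phi(S_{\la^+})$. The same holds dually for $X^-$, and the formula follows.

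Now suppose that all entries of $\ua\,\ub$ are $\pm1$ and that $\Bbbk=\C(q)$. By naturality, $\theta_tW_T$ is $W_T$ with a twist inserted at the $t$-th cut. It still factors through every cut, so it involves only paths $\le T$. Its coefficient at $T$ is $\theta_{\la^t}$ times that of $W_T$. By Proposition~\ref{prop:lead}, $\theta_t$ is triangular in the grid web basis, with diagonal entries $\theta_{\la^t}$. Since $\theta_{\la^t}/\theta_{\la^{t-1}}=q^{\pm(d+2c)}$, the element $Y_t$ is triangular with diagonal entries \eqref{eq:eigen}. The grid webs are defined over $\cO$ and form a basis at $q=1$, so they form a basis over $\cO$. The triangular form of $Y_t$ therefore specializes to $q=1$.

For a general type, let $\iota$ be the inclusion of $\Lambda^{\ua\,\ub}$ in its word. It sends each monomial to a nonzero combination of refinements of its path. Refine $T$ to a tableau $T^\circ$ of one-box steps, by adding colors in increasing order in positive steps and subtracting them in decreasing order in negative steps. If $\xi$ lies $j$ boxes into a positive step from $\omega^{t-1}$ to $\omega^t$, then
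\[
\xi[y]\le\min\big(\omega^{t-1}[y]+j,\ \omega^t[y]\big)\quad\text{for all }y,
\]
and equality holds for $T^\circ$. For a negative step, read the step backwards. Thus every refinement of a path $\le T$ is $\le T^\circ$, and $\iota W_T$ has leading tableau $T^\circ$.

By the previous case, $\iota\big((\zeta\otimes1)W_T-\chi_\bc(\zeta)W_T\big)$ involves only paths $<T^\circ$. So $(\zeta\otimes1)W_T-\chi_\bc(\zeta)W_T$ involves only paths $<T$, and Proposition~\ref{prop:lead} finishes the proof.
\end{proof}

Taking $\ub=\ua^*$ shows that the $\chi_\bc$ are the only characters of $\cZ$ on $\End(\Lambda^{\ua})\cong M(\ua\,\ua^*)$. By the Chinese remainder theorem, there are elements of $\cZ$ that act as orthogonal idempotents $e_\bc\in\End(\Lambda^{\ua})$, which sum to $1$ and project onto the generalized eigenspaces.

Let $T$ and $\bc$ be as in Lemma~\ref{lem:jm}. Then $(e_\bc\otimes1)W_T$ equals $W_T$ plus lower grid webs, so these elements form a basis of $M(\ua\,\ub)$. Consequently, for each $\bc$,
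\begin{equation}\label{eq:image}
\big\{(e_\bc\otimes1)W_T:\text{the first $r$ steps of $T$ have residue sequence }\bc\big\}
\end{equation}
is a basis of the image of $e_\bc\otimes1$.

\begin{proposition}\label{prop:kernel}
The elements $R_T=e_{\bc(T)}W_T$, for the closed tableaux $T$ of type $\ua$ that are not reduced, form a basis of $K(\ua)$.
\end{proposition}

\begin{proof}
Let $\bc$ be the residue sequence of a reduced tableau, so that $D(\bc)=D_k$ with $k\le\min(m,n)$. We claim that $e_\bc K(\ua)=0$.

Apply \eqref{eq:image} with $\ub=\ua^*$. It expresses $e_\bc\in\End(\Lambda^{\ua})$ as a combination of endomorphisms $e_\bc\circ W_{T'}$, where the first half of $T'$ has residue sequence $\bc$. By \eqref{eq:cut}, such a $W_{T'}$ factors through a morphism $g\colon\Lambda^{\ua}\to\Lambda^{\col(\la)}$, where $\la$ is the midpoint of $T'$. By Lemma~\ref{lem:arc}, $\la$ occurs in $v_{D_k}$. So \eqref{eq:size} gives $|\la^+|=|\la^-|\le mn$.

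Every partition with at most $mn$ boxes is an $(m|n)$-hook. Hence $K(\col(\la))=0$ by Lemma~\ref{lem:dim}. For $f\in K(\ua)$ we have $g\circ f\in K(\col(\la))$, so $g\circ f=0$. This proves the claim.

It follows that $K(\ua)$ lies in the sum of the images of the remaining $e_\bc$. By \eqref{eq:image} with $\ub$ empty, that sum has the $R_T$ as a basis. By Lemma~\ref{lem:dim} and Proposition~\ref{prop:count}, their number is $\dim M(\ua)-\dim\Inv(\ua)=\dim K(\ua)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
Among the $f_T$ and the $R_T$, each closed tableau is the leading tableau of exactly one element. So together they form a basis of $M(\ua)$. By Proposition~\ref{prop:kernel}, the $f_T$ map to a basis of $M(\ua)/K(\ua)\cong\Inv(\ua)$.
\end{proof}

\section{Clasped webs}\label{sec:clasp}

\subsection{Clasps}
Let $\ua$ be sorted. Divide $1,\dots,r$ into intervals, called \emph{clasps}, on each of which $a_t$ has constant sign and $|a_t|$ weakly increases. The \emph{shape} of a clasp is the partition $\nu$ with column lengths $|a_t|$. The object $S_\nu$, or its dual for a negative clasp, occurs exactly once in the tensor product over the clasp. Let $\pi\in\End(\Lambda^{\ua})$ be the tensor product of the projections onto these summands.

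The image of $\alpha(\pi)$ on $\Inv(\ua)$ is the \emph{clasped space}. It is the space of morphisms from the tensor product of the $\alpha(S_\nu)$ for the negative clasps, in reverse order, to that for the positive clasps. Every morphism space in Theorem~\ref{thm:B} arises in this way.

\subsection{Non-convex webs}
Let $J_t$ be the set of colors added or subtracted at step $t$ of a tableau. For a set $J$ of colors, write $J_{\le x}$ and $J_{>x}$ for its elements $\le x$ and $>x$, and $\e_J=\sum_{i\in J}\e_i$.

\begin{definition}
A tableau $T$, and its web $W_T$, are \emph{non-convex} if, for all $x$ and all $t,t+1$ in the same clasp, we have $|(J_t)_{\le x}|\le|(J_{t+1})_{\le x}|$ when the clasp is positive, and $|(J_t)_{>x}|\le|(J_{t+1})_{>x}|$ when it is negative.
\end{definition}

The name follows \cite{Ku,EG,En}. For a positive clasp, the condition says that the sets $J_t$ are the columns, from right to left, of a semistandard tableau of shape $\nu$.

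\begin{lemma}\label{lem:LR}
The number of reduced non-convex tableaux is the dimension of the clasped space.
\end{lemma}

\begin{proof}
We use the Littlewood--Richardson rule for $GL_\ell$ in the form given in \cite{Li}. The multiplicity of the irreducible $\mu$ in $\la\otimes\nu$ is the number of semistandard tableaux of shape $\nu$ whose columns, added to $\la$ from right to left, give a sequence of dominant weights ending at $\mu$. Apply this to the positive clasps. For the negative clasps, first apply the duality
\begin{equation}\label{eq:dual}
(\omega_1,\dots,\omega_\ell)\mapsto(-\omega_\ell,\dots,-\omega_1).
\end{equation}
We find that the number of closed non-convex tableaux with peak $\la$ is the product of the multiplicities of $S_\la$ in the two tensor products of the $S_\nu$. Now sum over $(m|n)$-hooks, using Proposition~\ref{prop:count} and (F2).
\end{proof}

The next construction is a web form of the classical Garnir relation.

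\begin{lemma}\label{lem:garnir}
If a closed tableau $T$ is not non-convex, then there is an explicit web $W'_T$ with leading tableau $T$ and $\pi W'_T=0$.
\end{lemma}

\begin{proof}
The map \eqref{eq:dual} preserves the order on weights and the parities of the colors. So the argument is the same for both signs, and we assume that the condition fails at $t,t+1$ in a positive clasp. Write $J=J_t$ and $J'=J_{t+1}$, and let $\la,\tau,\mu$ be the weights of $\la^{t-1},\la^t,\la^{t+1}$. Let $x$ be the least color that maximizes $|J_{\le x}|-|J'_{\le x}|$, and let $\delta>0$ be the maximum. Then $x\in J\setminus J'$, and $x+1\in J$ implies $x+1\in J'$. Put
\[
\beta=\la+\e_{J_{>x}},\qquad \beta'=\mu-\e_{J'_{\le x}}.
\]

Both weights are dominant. Indeed, $\beta$ agrees with $\la$ up to position $x$ and with $\tau$ after it. It could fail to be dominant only if $\la_x=\la_{x+1}$ and $x+1\in J$, and then we would have $\mu_{x+1}>\mu_x$. Similarly, $\beta'$ agrees with $\tau$ up to position $x$ and with $\mu$ from position $x$ on.

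Replacing $\tau$ by $\beta,\beta'$ therefore gives a closed tableau $T'$. Its three new steps add $J_{>x}$, then $J_{\le x}\sqcup J'_{>x}$, then $J'_{\le x}$; we omit empty steps. The middle step has size $a_{t+1}+\delta$. To form $W'_T$, split the corresponding boundary edge of $W_{T'}$ into edges of multiplicities $|J_{\le x}|$ and $|J'_{>x}|$. Then merge these with the neighboring edges on the left and on the right.

A path in $\Phi(W_{T'})$ has entries $\omega\le\beta$ and $\omega'\le\beta'$ at the two new positions. The added vertices replace them by a single weight $\xi$ that lies entrywise between them. For $y\le x$ and $y\geq x$ respectively, we have
\[
\xi[y]\le\omega'[y]\le\beta'[y]=\tau[y],\qquad
\xi[y]\le\omega[y]+|J_{\le x}|\le\beta[y]+|J_{\le x}|=\tau[y].
\]
So all paths in $\Phi(W'_T)$ are $\le T$. For the path $T$ all these inequalities are equalities. Since $\omega-\la$ and $\mu-\omega'$ have nonnegative entries, this forces $\omega=\beta$ and $\omega'=\beta'$. The flow through the added vertices is then unique and consists of sets. Thus $W'_T$ has leading tableau $T$.

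Within the clasp, $W'_T$ factors through a tensor product of exterior powers. Its multiplicities include $a_{t+1}+\delta$ and the later entries of the clasp. Their sum exceeds the sum of the same number of longest columns of $\nu$. By Pieri's rule this tensor product does not contain $S_\nu$, so $\pi W'_T=0$.
\end{proof}

For non-convex $T$, put $W'_T=W_T$. The following is the precise form of Theorem~\ref{thm:B}.

\begin{thm}
The $[W'_T]$, for reduced $T$, form a basis of $\Inv(\ua)$. The projection $\alpha(\pi)$ sends the non-convex ones to a basis of the clasped space and the others to zero.
\end{thm}

\begin{proof}
Theorem~\ref{thm:basis} and Lemma~\ref{lem:garnir} give the first claim and the vanishing. So the images of the reduced non-convex webs span the clasped space. They form a basis by Lemma~\ref{lem:LR}.
\end{proof}

\section{Forbidden configurations}\label{sec:local}

Throughout this section $m,n\geq1$. Let $\cF$ be a set of webs whose interior faces have at most $b$ sides. This includes every finite list of graphs with arbitrary edge multiplicities. A web is \emph{$\cF$-free} if no smaller disc, transverse to the web, cuts out a member of $\cF$.

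One may also identify webs related by associativity and coassociativity, as in \cite{En}, and call a class $\cF$-free if all its members are. The proof below covers both conventions. In the second, we represent each class by the web obtained by contracting all edges between two merges or between two splits.

Let $\rho$ be the rotation by two boundary points on the type $(1,-1)^r$. It satisfies $\rho^r=1$.

\begin{lemma}\label{lem:trace}
For $r\ge1$, the trace of $\rho$ on $\Inv((1,-1)^r)$ is $r$.
\end{lemma}

\begin{proof}
At $q=1$, the space $M((1,-1)^r)$ has a basis of matchings between the positive and negative points. This identifies it with $\C\mathfrak S_r$, with $\rho$ acting as conjugation by an $r$-cycle $w$. By (F2), the trace on the quotient is $\sum_\la\chi^\la(w)^2$, summed over $(m|n)$-hooks. The character value $\chi^\la(w)$ is $\pm1$ for the $r$ partitions $(r-i,1^i)$ and is zero otherwise. All of these are $(m|n)$-hooks, so the trace is $r$.

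Over $\cO$, the algebra $H_r$ is a product of matrix algebras. The blocks that are not $(m|n)$-hooks give a direct summand of $M((1,-1)^r)$ that specializes to the kernel over both fields. It is stable under $\rho$, because this is true over $\C(q)$. The trace of $\rho$ on the quotient is a sum of roots of unity, so it does not depend on $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Suppose that the $\cF$-free webs of type $(1,-1)^r$ give a basis for every $r\geq0$. Then no $\cF$-free web has a closed component. Otherwise, suitable discs would cut out both a nonempty closed web and the empty web. Both would be $\cF$-free, although $\Inv(\emptyset)$ has dimension one.

Rotation permutes the $\cF$-free webs. By Lemma~\ref{lem:trace}, exactly $r$ of those of type $(1,-1)^r$ are fixed by $\rho$. Take $r>\max(b,1)$. We will inject the fixed webs for $2r$ into the fixed webs for $r$, which is a contradiction.

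Let $W$ be a fixed $\cF$-free web of type $(1,-1)^{2r}$. Together with the boundary circle it is a connected plane graph, and $\rho$ induces an automorphism of this plane graph of order $2r$. The automorphism extends to a periodic homeomorphism of the disc. By Ker\'ekj\'art\'o's theorem \cite{CK}, such a homeomorphism is conjugate to a rotation. So we may draw $W$ with $2r$-fold rotational symmetry. The center is not on $W$, since edges are oriented and each vertex has a distinguished edge.

The quotient of $W$ by the half turn is a web $\overline W$ of type $(1,-1)^r$ with $r$-fold symmetry. Its central face is the only face preserved by that symmetry. We recover $W$ as the double cover branched at a point of this face. So $W\mapsto\overline W$ is injective.

It remains to show that $\overline W$ is $\cF$-free. Suppose that a disc $\Delta$ cuts a member $F\in\cF$ out of $\overline W$. Under the second convention, $\Delta$ cuts $F$ out of a trivalent expansion of $\overline W$; this expansion lifts to $W$, and expanding does not decrease the number of sides of a face.

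If the central face of $\overline W$ does not meet the boundary, then the symmetry permutes its sides freely, so it has at least $r>b$ sides. Hence the center does not lie in an interior face of $F$. If it lies in a face of $F$ that meets $\partial\Delta$, we remove a slit from $\Delta$ to avoid it. We may therefore assume that $\Delta$ misses the center. Then $\Delta$ lifts homeomorphically to the double cover, where it cuts $F$ out of $W$. This contradicts the choice of $W$.
\end{proof}

\begin{remark}
For $n=0$, the trace in Lemma~\ref{lem:trace} is $\min(r,m)$, which is bounded. The argument therefore gives no obstruction for ordinary Lie algebras, in agreement with \cite{Ku}. It also says nothing about upward webs, on which rotation does not act.
\end{remark}

\end{document}
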